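# Global convergence of nonlinear power networks with on-off loads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasis, Monshizadeh and Lestas proved that secondary frequency control with on-off loads converges to a set of equilibria from initial states near a secure operating point. We keep their sinusoidal power flows and give conditions under which every solution, from every initial state, converges to a single equilibrium, with the loads inactive after a finite time.

On every connected graph, for almost all susceptances, this holds for loads of any size if the net injections at buses without integral control are small. If each such bus can switch slightly more than its net injection, the admissible injections are independent of inertia and damping. This capacity threshold is optimal. On radial networks with one integral controller, suitable loads give global convergence whenever a secure operating point exists.

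## 1. Introduction

### Previous results

The main theorems of [1] (Theorems 1 and 2) treat a lossless network with passive bus dynamics, integral action at one or more buses, and relay or hysteretic loads. Solutions starting near an equilibrium with line angles below $\pi/2$, called a *secure* equilibrium, converge to a set of equilibria. The authors name the sinusoidal power flow as a reason why the result is only local.

The closest global results known to us are the following.

* **On-off loads.** Global convergence is proved in [2] for primary control, and [3] treats optimal secondary control. Both replace $\sin\eta$ by $\eta$, which removes loss of synchronism from the model.
* **Sinusoidal flows with secondary control.** All solutions converge to the equilibrium set if *every* bus has a pure integral controller [4, 5]. These results have no turbine dynamics or on-off loads.
* **Sinusoidal flows without secondary control or on-off loads.** Global convergence of the classical swing equations at small injections goes back to [6]. Sufficient conditions for almost global synchronization of radial microgrids are given in [7]; see [8] for Kuramoto networks. For the all-to-all inertial Kuramoto model, [9] gives conditions that depend on the initial state, and covers all initial states for three oscillators.

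### What is new

Theorems 1 and 2 below give convergence from all initial states. They allow sinusoidal flows, higher-order bus dynamics, discontinuous loads, and integral action at an arbitrary nonempty set of buses.

They also show that on-off loads can *create* global convergence in a network that otherwise has solutions which never synchronize. By comparison, [1] proves that such loads preserve local stability. Proposition 3 shows that the conditions on capacity, susceptances and loading cannot be dropped.

We use the conserved quantity of the integrators from [4, 5] and the Łojasiewicz method of Haraux and Jendoubi [11]. Correcting the nonperiodic part of an energy is an idea of the Bakaev–Guzh and Leonov methods [10]. Our correction is locally constant wherever the power mismatch is small. Ax's transcendence theorem [12] shows that, for almost all susceptances, it can be constructed uniformly over all integrator states.

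## 2. Model and results

### The model

The network is a connected graph on a set $N$ of $n\ge2$ buses. The susceptances satisfy $B_{jk}=B_{kj}>0$ on lines, and $B_{jk}=0$ otherwise. A line $e=(j,k)$ has angle $\eta_e=\theta_j-\theta_k$. Let $I\ne\emptyset$ be the set of buses with integral action, and let $J=N\setminus I$. The dynamics are

$$
\begin{aligned}
\dot\theta_j&=\omega_j,\qquad \dot z_j=K_j\omega_j,\\
M_j\dot\omega_j&=P_j-z_j+y_j-d_j-\sum_kB_{jk}\sin(\theta_j-\theta_k),\\
\dot x_j&=f_j(x_j,-\omega_j),\qquad y_j=g_j(x_j,-\omega_j),
\end{aligned}\tag{1}
$$

with $M_j>0$. For $j\in J$ we set $K_j=0$ and $z_j=0$, and $P_j$ is the constant net injection. For $j\in I$ we have $K_j>0$. There the constant injection is absorbed into $z_j$, so $P_j=0$. Thus no hypothesis below restricts the demand at buses in $I$.

We assume (H) and (L) throughout.

**(H) Bus dynamics.** The maps $f_j,g_j$ are globally Lipschitz and vanish at the origin. There are $D_j,\lambda_j>0$ and a $C^1$ function $V_j$, bounded above and below by positive multiples of $|x_j|^2$, such that

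$$\dot V_j\le-\omega_jy_j-h_j,\qquad h_j:=D_j\omega_j^2+\lambda_j|x_j|^2 .$$

The state $x_j$ may be absent.

This is a global, quadratic form of the passivity assumption of [1]. It holds for the linear models of [1, Section VII] under the criterion given there, that $S_j(s)-\epsilon_j$ is positive real. Indeed, write $S_j=K_j/s+H_j$ with $H_j$ stable. Then $\operatorname{Re}H_j\ge\epsilon_j$ on the imaginary axis and at infinity. The strict KYP lemma [14] gives (H) for any $0<D_j<\epsilon_j$.

**(L) Loads.** Each $d_j$ is measurable. There are constants $0<a_j\le b_j$ and $0\le\ell_j\le\bar d_j<\infty$ such that, almost everywhere,

$$
d_j\omega_j\ge0,\qquad |d_j|\le\bar d_j,\qquad
d_j=0\ \text{ if }|\omega_j|<a_j,\qquad
|d_j|\ge\ell_j\ \text{ if }|\omega_j|>b_j .
$$

We call $\ell_j$ the *capacity* and put $a=\min_ja_j$.

Condition (L) covers the Filippov solutions of the relay loads in [1]. It covers the hysteretic loads of [1], with $a_j=\omega_j^0$ and $b_j=\omega_j^1$. It also allows buses with no controllable load. Existence of solutions for the two load types is shown in [1]. Here a *solution* is any locally absolutely continuous trajectory on $[0,\infty)$ that satisfies (1) and (L) almost everywhere.

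The system is **globally convergent** if every solution converges to a single equilibrium, with $\omega\to0$, and has $d=0$ after a finite time. Hysteretic loads then switch only finitely often, because $\omega_j$ is locally Lipschitz and must move by $b_j-a_j>0$ between consecutive switches.

### The potential

For $j\in I$ the quantity $q_j=K_j\theta_j-z_j$ is conserved. Define

$$
W_q(\theta)=-\sum_eB_e\cos\eta_e+\sum_{j\in I}\Big(\tfrac12K_j\theta_j^2-q_j\theta_j\Big),
\qquad U=W_q-P\cdot\theta,\qquad F=-\nabla U .
$$

Then $M_j\dot\omega_j=F_j(\theta)+y_j-d_j$. We call $F$ the *mismatch*.

The network is **regular** if the critical set of $W_q$ is discrete for every $q\in\mathbb R^I$. Degenerate critical points are allowed.

For $j\in J$, let $S_j(q,\kappa)$ be the projection of $\{\theta:\|F(\theta)\|_\infty\le\kappa\}$ on the coordinate $\theta_j$. The latter set is compact modulo $2\pi\mathbb Z^J$, so $S_j$ is closed and $2\pi$-periodic. Put

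$$
\mu_P(\kappa)=\sup_q\max_{j\in J}\frac{|S_j(q,\kappa)\cap[0,2\pi]|}{2\pi},
$$

with $\mu_P=0$ if $J=\emptyset$. Write $\mu_0$ for the case $P=0$. It depends only on the graph, $B$, $I$ and $K$, and

$$\mu_P(\kappa)\le\mu_0(\kappa+\|P\|_\infty).\tag{2}$$

Finally, let $\Lambda_{jk}=B_{jk}$ for $k\ne j$, and $\Lambda_{jj}=K_j+\sum_kB_{jk}$. By (H) we can fix $C_0>0$, independent of $P$ and of the loads, such that

$$\tfrac12|y|^2+\sum_{j,k}M_j\Lambda_{jk}|\omega_j||\omega_k|\le C_0\sum_jh_j .\tag{3}$$

### Results

**Theorem 1 (arbitrary graphs).**

**(a)** If $P=0$, in particular if $I=N$, the system is globally convergent for all $B$ and all loads.

**(b)** For every graph, $I$ and $K$, the network is regular for Lebesgue-almost every $B$. Every tree with $|I|=1$ is regular. For a regular network, $\mu_0(\kappa)\to0$ as $\kappa\downarrow0$.

For a regular network and $0<\delta\le1$, choose $\kappa_\delta>0$ with $\mu_0(2\kappa_\delta)\le\delta/4$.

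**(c)** For loads of any size, the system is globally convergent if

$$\|P\|_\infty\le\kappa_1,\qquad 4\sum_{j\in J}\frac{P_j^2}{D_j}<\min\Big\{\frac{\kappa_1^2}{C_0},\ \kappa_1a\Big\}.$$

**(d)** Let $R\ge1$, and suppose that

$$\|P\|_1<\frac{\delta\kappa_\delta}{8R},\qquad \ell_j\ge(1+\delta)|P_j|\quad(j\in J).\tag{4}$$

Then the system is globally convergent for all thresholds with $\max_jb_j\le Ra$ and $a\le\kappa_\delta/C_0$.

Condition (4) does not involve the inertias, the damping or the dynamics $f_j,g_j$. These affect only how small the thresholds must be.

The next theorem allows heavy loading. Choose a spanning forest in which each tree contains exactly one bus of $I$, its root. For $j\in J$, use the following notation:

* $p(j)$ is the parent of $j$, and $B_j=B_{j\,p(j)}$;
* $T_j$ consists of $j$ and its descendants, and $P(T_j)=\sum_{k\in T_j}P_k$;
* $\beta_j$ is the total susceptance of the lines at $j$ that are not in the forest.

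For every bus put $G_j=|P_j|+\sum_kB_{jk}$.

**Theorem 2 (up to the transfer limit).** Suppose that

$$|P(T_j)|+\sum_{k\in T_j}\beta_k<B_j\qquad(j\in J).\tag{5}$$

Let $\ell_j>G_j$ for $j\in J$ and $\ell_j>14G_j$ for $j\in I$. Then there is $b^*>0$ such that the system is globally convergent whenever

$$b_j\le\min\{b^*,2a_j\}\quad(j\in N),\qquad b_{p(j)}\le a_j/2\quad(j\in J).$$

For example, the hysteresis thresholds $b_j=2a_j=4^{\operatorname{depth}(j)}b_0$ qualify for small $b_0$.

On a tree with $|I|=1$, every equilibrium satisfies $B_j\sin(\theta_j-\theta_{p(j)})=P(T_j)$. In that case (5) says exactly that a secure equilibrium exists, which is Assumptions 1 and 2 of [1].

**Proposition 3 (sharpness).**

1. On any network, let $j\in J$ have $\bar d_j<|P_j|$ and $y_j=-D_j\omega_j$, and fix the remaining data. For all sufficiently small $D_j$, the system is not globally convergent for any choice of thresholds. Hence $1+\delta$ in (4) cannot be replaced by a number below $1$.
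2. On the four-cycle with equal susceptances and $|I|=1$, global convergence can fail for arbitrarily small $P$, whatever the loads. Hence regularity cannot be dropped.
3. Consider the path $1-3-2$ with $I=\{1,2\}$, $K_1=K_2=K$ and $B_{13}\ge B_{23}$. With $p(3)=1$, condition (5) reads $|P_3|<B_{13}-B_{23}$. Suppose instead that $B_{13}-B_{23}<|P_3|<B_{13}+B_{23}$ and that $K$ is large. Then a secure equilibrium exists, but no loads and no bus dynamics give global convergence.

Part 1 applies in particular when there are no controllable loads. So for weak damping and $P\ne0$, the convergence in Theorems 1(d) and 2 is due to the loads. Part 3 shows that the hypotheses of [1] alone do not imply global convergence, even for linear bus dynamics.

## 3. A one-sided bound implies convergence

Put

$$E_j=\tfrac12M_j\omega_j^2+V_j,\qquad E=\sum_jE_j+U,\qquad Q=\sum_j(h_j+d_j\omega_j)\ge0 .$$

By (H), along every solution,

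$$\dot E\le-Q.\tag{6}$$

Differential inequalities are understood almost everywhere. The difficulty is that $U$ is unbounded below when $P\ne0$.

Let $\operatorname{sat}_\kappa$ denote truncation to $[-\kappa,\kappa]$, where $0<\kappa\le\infty$. Set

$$s_j=\operatorname{sat}_\kappa(F_j),\qquad\Gamma_\kappa=\sum_jM_j\omega_js_j .$$

We have $s_jF_j\ge s_j^2$ and $s_jy_j\ge-\frac12s_j^2-\frac12y_j^2$. Also $|\dot s_j|\le|\dot F_j|\le\sum_k\Lambda_{jk}|\omega_k|$. Therefore (3) gives

$$\dot\Gamma_\kappa\ge\tfrac12|s|^2-C_0\sum_jh_j-\sum_j|s_j||d_j| .\tag{7}$$

We use the Łojasiewicz gradient inequality [13]. If $U$ is real analytic near $\bar\theta$, there are $C$ and $\vartheta\in(0,\frac12]$ such that $|U-U(\bar\theta)|^{1-\vartheta}\le C|\nabla U|$ on a ball about $\bar\theta$.

**Lemma 4.** If $P\cdot\theta(t)$ is bounded above along a solution, then the solution converges to an equilibrium, and $d=0$ after a finite time.

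*Proof.* The function $W_q$ is bounded below and tends to infinity with $|\theta_I|$. Hence $E$ is bounded below along the solution. By (6), the variables $\omega,x,\theta_I$ are bounded and $\int_0^\infty Q<\infty$. It follows that $F$, $\dot\omega$ and $\dot x$ are bounded.

Thus $\omega$ and $x$ are Lipschitz and square integrable, so they tend to zero. By (L), $d=0$ after a finite time. We consider only later times.

Put $H=E-\Gamma_\infty/(2C_0)$ and $Y=(|\omega|^2+|x|^2+|F|^2)^{1/2}$. By (6) and (7),

$$\dot H\le-\tfrac12\sum_jh_j-\frac{|F|^2}{4C_0}\le-cY^2,\qquad |H-U|\le CY^2 .\tag{8}$$

Since $H$ is bounded below, it decreases to a limit $H_\infty$, and $F$ is square integrable. As $\dot F$ is bounded, $Y\to0$.

Choose $t_m\to\infty$ and $k_m\in\mathbb Z^J$ with $\theta(t_m)-2\pi k_m\to\bar\theta$. Translation by $2\pi k_m$ changes $U$ by a constant. So the Łojasiewicz inequality holds on balls $\mathcal B_m$ about $\bar\theta+2\pi k_m$, with a common radius and common constants.

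Let $u_m=U(\bar\theta+2\pi k_m)$. While $\theta\in\mathcal B_m$ and $Y\le1$, this inequality and (8) give $|H-u_m|^{1-\vartheta}\le CY$. Hence, where $H\ne u_m$,

$$Y\le C|H-u_m|^{\vartheta-1}(-\dot H).$$

On the set where $H=u_m$ we have $\dot H=0$, and so $Y=0$, almost everywhere. As long as $\theta$ stays in $\mathcal B_m$, it follows that

$$\int_{t_m}^t|\omega|\le C\int_{H_\infty}^{H(t_m)}|v-u_m|^{\vartheta-1}dv\le\frac{2C}{\vartheta}\big(H(t_m)-H_\infty\big)^\vartheta .$$

The right side tends to zero with $m$. For large $m$, therefore, $\theta$ never leaves $\mathcal B_m$ and its path has finite length. So $\theta$ converges to a zero of $F$, and each $z_j=K_j\theta_j-q_j$, $j\in I$, converges too. ∎

This proves Theorem 1(a).

## 4. A criterion for global convergence

For $p\ge0$ define

$$
\Psi_j(p)=\begin{cases}\min\{p^2/(4D_j),\ pb_j\},&p\le\ell_j,\\[2pt] p^2/(4D_j),&p>\ell_j.\end{cases}
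$$

Then

$$p|\omega_j|\le D_j\omega_j^2+d_j\omega_j+\Psi_j(p).\tag{9}$$

The bound with $p^2/(4D_j)$ is Young's inequality. If $p\le\ell_j$, then either $|\omega_j|\le b_j$ or $d_j\omega_j\ge p|\omega_j|$, which gives the bound with $pb_j$.

**Proposition 5.** Let $\kappa>0$ and $\rho>1$. Put $\mu=\mu_P(\kappa)$ and $\sigma=\frac12\min\{\kappa^2/C_0,\kappa a\}$. The system is globally convergent if

$$\Psi:=\sum_{j\in J}\Psi_j(\rho|P_j|)<\sigma\big(\rho(1-\mu)-1\big).\tag{10}$$

*Proof.* Note that (10) forces $\mu<1$. Fix a solution, and with it $q$. Let $\chi(t)=1$ if $\|F(\theta(t))\|_\infty>\kappa$, and $\chi(t)=0$ otherwise.

*Step 1: time spent at large mismatch costs dissipation.* By (L), $|d_j|\le d_j\omega_j/a$. Hence (7) gives

$$\tfrac12\kappa^2\chi\le\dot\Gamma_\kappa+\max\{C_0,\kappa/a\}\,Q .$$

Since $\max\{C_0,\kappa/a\}=\kappa^2/(2\sigma)$, this is

$$\sigma\chi\le Q+\frac{2\sigma}{\kappa^2}\dot\Gamma_\kappa .\tag{11}$$

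*Step 2: drift requires large mismatch.* For $j\in J$, let $\alpha_j\le\mu$ be the fraction of a period occupied by $S_j=S_j(q,\kappa)$. Define

$$w(\theta)=\sum_{j\in J}\frac{P_j}{1-\alpha_j}\int_0^{\theta_j}\mathbf 1_{\mathbb R\setminus S_j}(v)\,dv .$$

The function $w(\theta)-P\cdot\theta$ is continuous and $2\pi$-periodic in each variable, so it is bounded. If $\theta_j(t)\notin S_j$ for some $j\in J$, then $\chi(t)=1$. The change of variables formula and (9) therefore give

$$\dot w\le\frac{\chi}{1-\mu}\sum_{j\in J}|P_j||\omega_j|\le\frac{Q+\chi\Psi}{\rho(1-\mu)} .$$

*Step 3: combination.* Inserting (11), we obtain a constant $C$ such that

$$\dot w\le\nu Q+C\dot\Gamma_\kappa,\qquad\nu=\frac{1+\Psi/\sigma}{\rho(1-\mu)} .$$

By (10), $0<\nu<1$. By (6), the function

$$\nu E+w-C\Gamma_\kappa=\big[\nu(E+P\cdot\theta)-C\Gamma_\kappa\big]+\big[w-P\cdot\theta\big]+(1-\nu)P\cdot\theta$$

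is nonincreasing. The first bracket is bounded below, because

$$E+P\cdot\theta\ge\tfrac12\sum_jM_j\omega_j^2+\inf W_q,\qquad|\Gamma_\kappa|\le\kappa\sum_jM_j|\omega_j| .$$

The second bracket is bounded. So $P\cdot\theta$ is bounded above, and Lemma 4 applies. ∎

**Proof of Theorem 1(c).** Take $\kappa=\kappa_1$ and $\rho=4$. By (2), $\mu\le\frac14$, so the right side of (10) is at least $2\sigma$. By hypothesis, $\Psi\le4\sum_jP_j^2/D_j<2\sigma$. ∎

**Proof of Theorem 1(d).** Take $\kappa=\kappa_\delta$ and $\rho=1+\delta$. By (4), $\|P\|_\infty\le\kappa$, so (2) gives $\mu\le\delta/4$. Hence

$$\rho(1-\mu)-1\ge\delta-\tfrac14\delta(1+\delta)\ge\delta/2 .$$

Since $a\le\kappa/C_0$, we have $\sigma=\kappa a/2$. Since $\rho|P_j|\le\ell_j$,

$$\Psi\le2Ra\|P\|_1<\delta\kappa a/4=\sigma\delta/2 .$$

Thus (10) holds. ∎

## 5. Almost every network is regular

This section proves Theorem 1(b). The vector $q$ is determined by the initial state, so one null set of susceptances must work for all $q$ at once. We use Sard's theorem and two other published results.

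* **Stratification** [13]. The zero set of finitely many real analytic functions on an open subset of $\mathbb R^k$ is a locally finite union of analytic submanifolds.
* **Ax's theorem** [12]. Let $\xi_1,\dots,\xi_m\in t\,\mathbb C[[t]]$, $m\ge1$, be linearly independent over $\mathbb Q$. Then $\mathbb C(\xi_1,\dots,\xi_m,e^{\xi_1},\dots,e^{\xi_m})$ has transcendence degree at least $m+1$ over $\mathbb C$.

**Generic susceptances.** Suppose that for some $B$ and $q$ the critical set of $W_q$ is not discrete. By stratification it contains a nonconstant analytic arc $\theta(t)$. The function $W_q$ is constant along this arc.

*Claim: for some line $e$, the function $\cos\eta_e(t)$ is not an affine function of $\theta_I(t)$.*

Summing the equations $\partial_jW_q=0$ over all buses gives $\sum_{j\in I}K_j\theta_j=\sum_{j\in I}q_j$. Since the graph is connected, $\theta(t)$ is therefore an affine function of $\eta(t)$. In particular, $\eta(t)$ is nonconstant.

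Let $\xi_1,\dots,\xi_m$ be a maximal $\mathbb Q$-independent subfamily of the functions $\mathrm i(\eta_e(t)-\eta_e(0))$. Then $m\ge1$, and every $\theta_j(t)$ lies in the field $\mathbb C(\xi_1,\dots,\xi_m)$.

If the claim failed, every $\cos\eta_e$ would lie in this field. Each $e^{\mathrm i\eta_e}$ is a root of $X^2-2X\cos\eta_e+1$, so each $e^{\xi_k}$ would be algebraic over the field. The transcendence degree in Ax's theorem would then be at most $m$, a contradiction. This proves the claim.

By the claim, some linear relation among the vectors $(1,\theta_I(t))$ is not satisfied by the vectors $\cos\eta(t)=(\cos\eta_e(t))_e$. So there are points $\theta^1,\dots,\theta^k$ on the arc and real numbers $c_1,\dots,c_k$ such that

$$
\nabla W_q(\theta^i)=0,\quad W_q(\theta^i)=W_q(\theta^1)\quad(1\le i\le k),\qquad
\sum_ic_i=0,\quad\sum_ic_i\theta^i_I=0,\tag{12}
$$

and

$$v:=\sum_ic_i\cos\eta(\theta^i)\ne0 .$$

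For each $k$, let $X_k$ be the set of all $(B,q,\theta^1,\dots,\theta^k,c)$ that satisfy (12) and $v\neq0$. It is a countable union of analytic submanifolds.

Take a smooth curve in one of these submanifolds, and let $u$ be the common value $W_q(\theta^i)$ along it. Since $\nabla W_q(\theta^i)=0$, differentiation along the curve gives

$$u'=-B'\cdot\cos\eta(\theta^i)-q'\cdot\theta^i_I\qquad(1\le i\le k).$$

Multiply by $c_i$ and sum. By (12), $B'\cdot v=0$. So the projection of the submanifold to $B$-space is nowhere a submersion, and its image is null by Sard's theorem. Every nonregular $B$ lies in the countable union of these images.

**The limit of $\mu_0$.** Let the network be regular. Suppose there are $\kappa^{(m)}\to0$, vectors $q^{(m)}$ and a bus $j\in J$ such that, for $P=0$, the sets $S_j(q^{(m)},\kappa^{(m)})$ have measure at least $c>0$ per period.

For $i\in I$, adding $2\pi$ to $\theta_i$ and $2\pi K_i$ to $q_i$ leaves $\nabla W_q$ unchanged. We may therefore take $q^{(m)}$ bounded and, after passing to a subsequence, $q^{(m)}\to q$. Then

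$$S_j(q^{(m)},\kappa^{(m)})\subset S_j\big(q,\ \kappa^{(m)}+\|q^{(m)}-q\|_\infty\big).$$

By compactness, the sets $S_j(q,r)$ decrease to $S_j(q,0)$ as $r\downarrow0$. That set is countable by regularity. So the measures per period tend to zero, a contradiction.

**Trees.** Let the graph be a tree with $I=\{r\}$, and suppose that $\|\nabla W_q(\theta)\|_\infty\le\kappa$. Sum the components of the gradient over all buses, and then over the side of a line $e$ that does not contain $r$. This gives

$$|K_r\theta_r-q_r|\le n\kappa,\qquad B_e|\sin\eta_e|\le n\kappa .$$

The case $\kappa=0$ shows regularity and completes the proof of Theorem 1. ∎

For such trees the constants are explicit. Let $X$ be the largest sum of $1/B_e$ along a path from $r$. Since $\operatorname{dist}(\eta,\pi\mathbb Z)\le\frac\pi2|\sin\eta|$, each $\theta_j$ lies within $n\kappa(1/K_r+\pi X/2)$ of $q_r/K_r+\pi\mathbb Z$. Hence $\mu_0(\kappa)\le n\kappa(1/K_r+X)$, and one may take

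$$\kappa_\delta=\frac{\delta}{8n(1/K_r+X)} .$$

## 6. Proof of Theorem 2

Put $G_j'=G_j$ for $j\in J$ and $G'_j=14G_j$ for $j\in I$. By (5) we can choose $\gamma>0$ so that $\gamma<\ell_j-G_j'$ for all $j$, and

$$m_j:=\sum_{k\in T_j}(\beta_k+3\gamma)<B_j-|P(T_j)|\qquad(j\in J).\tag{13}$$

Fix a solution. "Eventually" means after a time that may depend on the solution. All smallness conditions on $b^*$ are independent of the solution. By (H), both $E_j$ and $h_j$ are comparable to $\omega_j^2+|x_j|^2$, and $y_j^2\le CE_j$.

In Steps 1 and 2 we omit the bus index from all symbols, including $a_j$ and $E_j$.

**Step 1: at a bus of $I$, eventually $|z|\le13G$.**

Write $M\dot\omega=u-z+y-d$, where $|u|\le G$. Put

$$\kappa=12G,\qquad s=\operatorname{sat}_\kappa(z),\qquad\epsilon=\frac a{2\kappa},\qquad L=E+\frac{z^2}{2K}+\epsilon M\omega s .$$

Then

$$\dot L\le u\omega-d\omega-h+\epsilon s(u-z+y-d)+\epsilon MK\omega^2 .$$

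The terms satisfy the following bounds.

* $\epsilon|s||d|\le\frac a2|d|\le\frac12d\omega$.
* $u\omega-\frac12d\omega\le Gb\le2Ga$, because $\ell\ge2G$.
* $\epsilon su\le\frac12Ga$.
* $s(y-z)\le\frac12y^2-\frac12s^2$.
* $\epsilon(\frac12y^2+MK\omega^2)\le\frac12h$ if $b^*$ is small.

Therefore

$$\dot L\le\tfrac52Ga-\tfrac\epsilon2s^2-\tfrac12h .$$

Since $\frac\epsilon2\kappa^2=3Ga$, we have $\dot L\le-\frac12Ga$ outside the set $\{|z|\le\kappa,\ h\le6Ga\}$. On that set $L\le\kappa^2/(2K)+O(a)$. So this bound on $L$ holds eventually.

Also $L\ge z^2/(2K)-Ma^2/8$. Hence eventually $z^2\le\kappa^2+O(a)$, which proves the assertion for small $b^*$.

**Step 2: at every bus, eventually $|y|\le\gamma$ and $|\omega|\le b$.**

By Step 1, we can eventually write $M\dot\omega=\tilde u+y-d$ with $|\tilde u|\le G'<\ell$. Thus, for some $c>0$,

$$\dot E\le\tilde u\omega-d\omega-h\le G'b-cE .$$

So $\limsup E\le G'b/c$, and eventually $|y|\le\gamma$ if $b^*$ is small. After that time,

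$$M\tfrac d{dt}|\omega|\le G'+\gamma-\ell<0\qquad\text{whenever }|\omega|>b .$$

Hence eventually $|\omega|\le b$.

**Step 3: the line angles are trapped, from the leaves to the roots.**

For $j\in J$ put $\eta_j=\theta_j-\theta_{p(j)}$ and $\varphi_j(\eta)=P(T_j)-B_j\sin\eta$. Require also that $3M_jB_j(b^*)^2<\gamma^2$ for all $j\in J$. We prove by induction that

$$\text{eventually }\ |\varphi_j(\eta_j)|\le m_j.\tag{14}$$

Assume (14) for the children $k$ of $j$; for a leaf there is nothing to assume. The mismatch $F_j$ equals $\varphi_j(\eta_j)-\sum_k\varphi_k(\eta_k)$ plus the inflow on the lines outside the forest. That inflow is at most $\beta_j$ in absolute value. Since $\beta_j+\sum_km_k=m_j-3\gamma$, Step 2 shows that eventually

$$M_j\dot\omega_j=\varphi_j(\eta_j)+r(t)-d_j,\qquad|r|\le m_j-2\gamma,\qquad|\omega_j|\le b_j,\qquad|\omega_{p(j)}|\le a_j/2 .$$

We consider only such times.

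Call the components of $\{\varphi_j\ge m_j-\gamma\}$ *up-intervals*, and those of $\{\varphi_j\le-m_j+\gamma\}$ *down-intervals*. By (13) they are compact and disjoint, and they alternate along $\mathbb R$. Each has a nonempty *core*, the open subinterval on which $|\varphi_j|>m_j$. Since $\varphi_j$ is $B_j$-Lipschitz, the core is at distance at least $\gamma/B_j$ from both endpoints.

Suppose that $\eta_j$ stays in an up-interval during some period of time. Whenever $\omega_j<a_j$, condition (L) gives $d_j\le0$, so $M_j\dot\omega_j\ge\gamma$. Hence after a time of at most $\tau=2M_jb_j/\gamma$ we have $\omega_j\ge a_j$, and so $\dot\eta_j\ge a_j/2$, for the rest of the period. Before that, $\eta_j$ decreases by at most

$$\tfrac32b_j\tau=3M_jb_j^2/\gamma<\gamma/B_j .$$

Thus $\eta_j$ cannot stay in an up-interval forever, and it cannot decrease by $\gamma/B_j$ while inside one. The symmetric statements hold for down-intervals.

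If $\eta_j$ never visits a core, (14) holds. If it visits the core of an up-interval, it must later reach the right endpoint of that interval. From there, returning to that core would require a decrease of $\gamma/B_j$ inside the up-interval. Reaching the next core to the right would require an increase of $\gamma/B_j$ inside a down-interval. Both are impossible, so $\eta_j$ stays between these two cores, where $|\varphi_j|\le m_j$. The case of a down-interval is symmetric. This proves (14).

The components of $\{|\varphi_j|\le m_j\}$ are bounded, so every $\eta_j$ is bounded. By Step 1, $\theta_I$ is bounded. Hence $\theta$ is bounded, and Lemma 4 completes the proof. ∎

## 7. Proof of Proposition 3

**Part 1.** By symmetry assume $P_j>0$, and put $\Delta=P_j-\bar d_j>0$. Start each bus $k\ne j$ at $\omega_k=0$, $x_k=0$, $z_k=0$. It obeys

$$M_k\dot\omega_k=u_k-z_k+y_k,\qquad|u_k|\le G_k+\bar d_k .$$

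For $k\in J$, (H) gives $\dot E_k\le u_k\omega_k-h_k\le C-cE_k$.

For $k\in I$, put $L_k=E_k+z_k^2/(2K_k)+\epsilon M_k\omega_kz_k$. For small $\epsilon>0$ it is comparable to $E_k+z_k^2$, and

$$\dot L_k\le u_k\omega_k-h_k+\epsilon z_k(u_k-z_k+y_k)+\epsilon M_kK_k\omega_k^2\le C-cL_k .$$

So the frequencies $\omega_k$, $k\ne j$, are bounded by a constant independent of $D_j$, of $\omega_j(0)$ and of all thresholds.

Let $A$ be large and $D_j\le\Delta/(6A)$. While $A\le\omega_j\le3A$, the derivative $\dot\omega_j$ is bounded independently of $A$. In this band define

$$\zeta=M_j\omega_j-\frac1{\omega_j}\sum_kB_{jk}\cos(\theta_j-\theta_k).$$

Direct differentiation gives

$$\dot\zeta=P_j-d_j-D_j\omega_j-\sum_kB_{jk}\frac{\omega_k}{\omega_j}\sin(\theta_j-\theta_k)+\frac{\dot\omega_j}{\omega_j^2}\sum_kB_{jk}\cos(\theta_j-\theta_k).$$

Hence $\dot\zeta\ge\Delta/2-O(1/A)>0$ for large $A$. A passage of $\omega_j$ through the band from $3A$ to $A$ would change $\zeta$ by $-2M_jA+O(1/A)<0$, which is impossible. So a solution with $\omega_j(0)=3A$ has $\omega_j>A$ forever.

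**Part 2.** Number the buses cyclically. Take $I=\{1\}$, $y_j=-D\omega_j$, $P_3=0$ and $P_2=P_4=Dv$, with $0<v<a$. Then

$$\theta(t)=(0,\ vt,\ \pi,\ vt+\pi),\qquad z_1=0,\qquad d=0$$

is a solution. Indeed, the two neighbours of each bus are antipodal, so the two line flows at each bus cancel. This solution does not converge, and $v$ can be arbitrarily small.

**Part 3.** Take $\theta_1=\theta_2=0$ and $\theta_3=\arcsin\big(P_3/(B_{13}+B_{23})\big)$. Choosing $z_1,z_2$ to balance buses 1 and 2 gives a secure equilibrium.

Now take an initial state with $q=(0,\pi K)$. An equilibrium with this value of $q$ satisfies $K|\theta_1|\le B_{13}$ and $K|\theta_2-\pi|\le B_{23}$. Balance at bus 3 then requires

$$|P_3|\le\big|B_{13}e^{\mathrm i\theta_1}+B_{23}e^{\mathrm i\theta_2}\big|\le B_{13}-B_{23}+\frac{B_{13}^2+B_{23}^2}{K}.$$

This fails for large $K$. Since $q$ is conserved, no solution from this initial state converges to an equilibrium. ∎

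## 8. Scope

The limit equilibrium depends on the solution and need not be secure. This is unavoidable in a statement about all initial states.

For nonlinear bus models that satisfy the local passivity assumption of [1] but not (H), the local theorems of [1] are not superseded.

The loading bounds in Theorem 1 are not optimized. On a general meshed network, $\kappa_\delta$ is defined by a static problem rather than a formula. Theorem 2 reaches the transfer limit on trees with one integral controller, but it uses capacities larger than the line susceptances. We have not determined the least sufficient capacity at heavy loading.

## References

1. A. Kasis, N. Monshizadeh, I. Lestas, *Secondary frequency control with on-off load side participation in power networks*, arXiv:1708.09351.
2. A. Kasis, N. Monshizadeh, I. Lestas, *Primary frequency regulation in power grids with on-off loads: chattering, limit cycles and convergence to optimality*, arXiv:1908.08077.
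3. A. Kasis, S. Timotheou, M. Polycarpou, *Optimal secondary frequency regulation with on-off loads in power networks*, arXiv:2105.03158.
4. C. Zhao, E. Mallada, F. Dörfler, *Distributed frequency control for stability and economic dispatch in power networks*, Proc. American Control Conference, 2015.
5. E. Weitenberg, Y. Jiang, C. Zhao, E. Mallada, C. De Persis, F. Dörfler, *Robust decentralized secondary frequency control in power systems: merits and trade-offs*, arXiv:1711.07332.
6. A. Arapostathis, S. Sastry, P. Varaiya, *Global analysis of swing dynamics*, IEEE Trans. Circuits and Systems 29 (1982).
7. J. Schiffer, D. Efimov, R. Ortega, *Global synchronization analysis of droop-controlled microgrids: a multivariable cell structure approach*, Automatica (2019).
8. J. Á. Mercado-Uribe, J. Mendoza-Avila, D. Efimov, J. Schiffer, *Conditions for global synchronization in networks of heterogeneous Kuramoto oscillators*, Automatica (2025).
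9. H. Cho, J.-G. Dong, S.-Y. Ha, S.-Y. Ryoo, *Quantitative relaxation dynamics from generic initial configurations in the inertial Kuramoto model*, arXiv:2503.00720.
10. G. A. Leonov, D. V. Ponomarenko, V. B. Smirnova, *Frequency-Domain Methods for Nonlinear Analysis*, World Scientific, 1996.
11. A. Haraux, M. A. Jendoubi, *Convergence of solutions of second-order gradient-like systems with analytic nonlinearities*, J. Differential Equations 144 (1998), 313–320.
12. J. Ax, *On Schanuel's conjectures*, Ann. of Math. 93 (1971), 252–268.
13. E. Bierstone, P. D. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988), 5–42.
14. A. Rantzer, *On the Kalman–Yakubovich–Popov lemma*, Systems & Control Letters 28 (1996), 7–10.
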